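\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cst}{\ifmmode\mathrm{C}^*\else{$\mathrm{C}^*$}\fi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathds{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bp}{\boldsymbol{p}}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Aut}{Aut}
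\DeclareMathOperator{\Pol}{Pol}

\numberwithin{equation}{section}

\title[State-preserving quantum families of maps]{State-preserving quantum families of maps and quantum automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum families of maps, Podle\'s condition, quantum automorphism group, Hopf image}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Skalski and So{\l}tan on the universal property of Wang's quantum automorphism groups. It rests on the observation that a quantum family of maps of a finite quantum space which preserves a faithful state automatically satisfies the Podle\'s condition. The invertibility hypothesis can therefore be deleted from the theorem. The \cst-algebraic construction of Hopf images is also shortened.
\end{abstract}

\maketitle

\section{Introduction}

A map of a finite set into itself which preserves a probability measure of full support is a bijection, since the complement of its range has measure zero. In noncommutative topology the set is replaced by a finite dimensional \cst-algebra $\sM$, the measure by a faithful state $\phi$, and a family of maps by a unital $*$-homomorphism $\sM\to\sM\tens\sB$ (\cite{pseu,qs}). Invertibility of such a family is expressed by the density condition of Podle\'s (\cite{podles}). Wang introduced in \cite{Wang} the universal compact quantum group acting on $(\sM,\phi)$, and a description of it by linear algebra was given by Banica (\cite{Banica}). Later Skalski and So{\l}tan proved that this quantum group is universal among all $\phi$-preserving quantum families of invertible maps, whether or not they come from actions (\cite[Theorem 3.4]{SS}).

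Their proof has four ingredients. The Podle\'s condition is converted into unitarity of a matrix by a Hilbert module argument from \cite{apqs}. It is then shown to survive composition of families. The cancellation laws are taken from Woronowicz's paper \cite{RemCQG}. Finally, compatibility with comultiplications is derived with the help of an auxiliary universal quantum semigroup constructed in \cite{qs}. The proof below uses none of these. We imitate instead the remark about finite sets: the defect of surjectivity is a positive element annihilated by $\phi\tens\id$, so it is zero. Thus \emph{every} $\phi$-preserving family is invertible, and there is no condition left to keep track of. The cancellation laws then hold because a one-sided ideal containing the unit is the whole algebra, and everything else is read off on generators.

Several parts of the argument are known. The relations we use are those of \cite{SS}. That the matrix of a $\phi$-preserving family is an isometry was shown in \cite[Section 7]{qs} and \cite{apqs}, where the Podle\'s condition is assumed in order to make this isometry unitary. The formula recovering the Podle\'s condition from unitarity is also in \cite{apqs}. Our verification of the cancellation laws is a variant of the standard one (see \cite[Section 3]{MVD}). The step which we have not found in the literature is the automatic unitarity in Proposition \ref{auto}. The closest result known to us is in the article of Daws \cite[Section 9]{Daws}, where the Podle\'s condition is shown to be automatic for $\phi$-preserving \emph{coactions of compact quantum groups}. A faithful state is used in a related way in \cite[Lemma 3.6]{DRH}, again in the presence of a compact quantum group. The element $z$ in our proof is Watatani's index of $\phi$ (\cite{Watatani}), and the argument is akin to detecting nondegenerate commuting squares by comparing indices (cf.~\cite[Section 1]{Popa}).

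Section \ref{Sterm} fixes the terminology and Section \ref{Smain} contains the main theorem with its complete proof. In Section \ref{Shopf}, which is independent of Section \ref{Smain}, we shorten the proof of the other principal result of \cite{SS}, the existence of Hopf images.

\section{Quantum families of maps and actions}\label{Sterm}

All \cst-algebras are unital and $\tens$ stands for their spatial tensor product. We fix a finite dimensional \cst-algebra $\sM$ and a faithful state $\phi$ on $\sM$.

\begin{definition}
A \emph{quantum family of maps} on $\sM$ is a unital $*$-homomorphism $\beta\colon\sM\to\sM\tens\sB$, where $\sB$ is a \cst-algebra. It \emph{preserves} $\phi$ if $(\phi\tens\id)\beta(x)=\phi(x)\I$ for all $x\in\sM$. It satisfies the \emph{Podle\'s condition}, or is a family of \emph{invertible} maps, if $\beta(\sM)(\I\tens\sB)$ spans a dense subspace of $\sM\tens\sB$.
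\end{definition}

A \emph{compact quantum semigroup} $\SSS$ is given by a \cst-algebra $\C(\SSS)$ and a coassociative unital $*$-homomorphism $\Delta_\SSS\colon\C(\SSS)\to\C(\SSS)\tens\C(\SSS)$. It is a \emph{compact quantum group} (\cite{cqg}) if the \emph{cancellation laws} hold, i.e.~each of the sets
\[
\Delta_\SSS\bigl(\C(\SSS)\bigr)\bigl(\I\tens\C(\SSS)\bigr),\qquad
\bigl(\C(\SSS)\tens\I\bigr)\Delta_\SSS\bigl(\C(\SSS)\bigr)
\]
spans a dense subspace of $\C(\SSS)\tens\C(\SSS)$. An \emph{action} of $\SSS$ on $\sM$ is a quantum family of maps $\rho\colon\sM\to\sM\tens\C(\SSS)$ with $(\rho\tens\id)\circ\rho=(\id\tens\Delta_\SSS)\circ\rho$. Actions of compact quantum groups are in addition required to satisfy the Podle\'s condition.

\begin{definition}\label{DefAut}
Wang's \emph{quantum automorphism group} $\Aut(\sM,\phi)$ is a compact quantum group $\GG$ with a $\phi$-preserving action $\alpha$ such that every $\phi$-preserving action of a compact quantum group $\HH$ on $\sM$ equals $(\id\tens\Lambda)\circ\alpha$ for exactly one unital $*$-homomorphism $\Lambda\colon\C(\GG)\to\C(\HH)$ intertwining the comultiplications.
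\end{definition}

This property determines $(\GG,\alpha)$ up to isomorphism. Existence is not assumed in what follows.

\section{Automatic invertibility and the universal property}\label{Smain}

Choose a basis $e_1,\dotsc,e_n$ of $\sM$ with $\phi(e_i^*e_j)=\delta_{i,j}$. All indices in this section run from $1$ to $n$. Define scalars $m^r_{k,l}$, $\lambda^i$ and $\tau_{k,l}$ by
\[
e_ke_l=\sum_rm^r_{k,l}e_r,\qquad\I=\sum_i\lambda^ie_i,\qquad e_l^*=\sum_k\tau_{k,l}e_k.
\]
The matrix $\cT=[\tau_{k,l}]$ is invertible, as $e_1^*,\dotsc,e_n^*$ is again a basis. Linear maps $\beta\colon\sM\to\sM\tens\sB$ correspond bijectively to matrices $\bb=[b_{i,j}]\in M_n(\sB)$ through
\begin{equation}\label{matrix}
\beta(e_j)=\sum_ie_i\tens b_{i,j}.
\end{equation}
Put $\overline{\bb}=[b_{i,j}^*]$. Written out in the basis, the conditions $(\phi\tens\id)\beta(e_j)=\phi(e_j)\I$, $\beta(e_i)\beta(e_j)=\beta(e_ie_j)$, $\beta(\I)=\I$ and $\beta(e_j)^*=\beta(e_j^*)$ read respectively
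\begin{equation}\label{rel}
\begin{aligned}
\sum_i\phi(e_i)b_{i,j}&=\phi(e_j)\I,&\qquad
\sum_{k,l}m^r_{k,l}b_{k,i}b_{l,j}&=\sum_qm^q_{i,j}b_{r,q},\\
\sum_j\lambda^jb_{i,j}&=\lambda^i\I,&
\cT\,\overline{\bb}&=\bb\,\cT.
\end{aligned}
\end{equation}
Hence $\beta$ is a $\phi$-preserving quantum family of maps exactly when its matrix satisfies \eqref{rel}.

\begin{proposition}\label{auto}
Let $\beta\colon\sM\to\sM\tens\sB$ be a quantum family of maps preserving $\phi$. Then its matrix $\bb$ is unitary and $\beta$ satisfies the Podle\'s condition.
\end{proposition}

\begin{proof}
Write $E=\phi\tens\id$. For $v=\sum_ie_i\tens v_i$ and $w=\sum_ie_i\tens w_i$ we have $E(v^*w)=\sum_iv_i^*w_i$. In particular $E(w^*w)$ is positive and vanishes only for $w=0$. Moreover
\[
(\bb^*\bb)_{j,l}=E\bigl(\beta(e_j)^*\beta(e_l)\bigr)=\phi(e_j^*e_l)\I=\delta_{j,l}\I,
\]
so $\bp=[p_{i,j}]=\I-\bb\bb^*$ is a projection. Put $z=\sum_ke_ke_k^*$ and
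\begin{equation}\label{y}
y_j=\sum_ie_i\tens p_{i,j}=e_j\tens\I-\sum_k\beta(e_k)(\I\tens b_{j,k}^*).
\end{equation}
Since $\bp\bp^*=\bp$,
\[
\sum_jy_jy_j^*=\sum_{i,l}e_ie_l^*\tens p_{i,l}=z\tens\I-\sum_k\beta(e_k)\beta(e_k)^*=z\tens\I-\beta(z).
\]
As $\beta$ preserves $\phi$, the right hand side is annihilated by $E$. The positive elements $E(y_jy_j^*)$ thus sum to zero, and so every $y_j$ is zero. By the first expression in \eqref{y} this means that $\bb\bb^*=\I$. By the second, each $e_j\tens c$ with $c\in\sB$ lies in the span of $\beta(\sM)(\I\tens\sB)$.
\end{proof}

The main result is \cite[Theorem 3.4]{SS}, with the Podle\'s condition removed from the hypotheses of \eqref{first} and \eqref{third}.

\begin{theorem}\label{main}
Let $\sA$ be the universal \cst-algebra generated by the entries of a unitary $n\times n$ matrix $\bb=[b_{i,j}]$ satisfying \eqref{rel}. Then $\alpha(e_j)=\sum_ie_i\tens b_{i,j}$ defines a $\phi$-preserving quantum family of invertible maps $\alpha\colon\sM\to\sM\tens\sA$, and the following hold.
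\begin{enumerate}
\item\label{first} Every $\phi$-preserving quantum family of maps $\gamma\colon\sM\to\sM\tens\sC$ equals $(\id\tens\Lambda)\circ\alpha$ for exactly one unital $*$-homomorphism $\Lambda\colon\sA\to\sC$.
\item\label{second} Exactly one unital $*$-homomorphism $\Delta\colon\sA\to\sA\tens\sA$ satisfies $(\alpha\tens\id)\circ\alpha=(\id\tens\Delta)\circ\alpha$. The pair $(\sA,\Delta)$ defines a compact quantum group $\GG$, which acts on $\sM$ by $\alpha$.
\item\label{third} If the family $\gamma$ in \eqref{first} is an action of a compact quantum semigroup $\SSS$, then $\Delta_\SSS\circ\Lambda=(\Lambda\tens\Lambda)\circ\Delta$.
\item\label{fourth} $\GG$ is the quantum automorphism group $\Aut(\sM,\phi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The algebra $\sA$ exists because entries of a unitary matrix are contractions, and it is non-zero because the identity matrix satisfies \eqref{rel}. By \eqref{rel} the map $\alpha$ is a $\phi$-preserving quantum family of maps, and by Proposition \ref{auto} it satisfies the Podle\'s condition.

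Ad \eqref{first}. The matrix $[c_{i,j}]$ of $\gamma$ satisfies \eqref{rel} and is unitary by Proposition \ref{auto}. The equality $\gamma=(\id\tens\Lambda)\circ\alpha$ says that $\Lambda(b_{i,j})=c_{i,j}$ for all $i,j$. There is exactly one such $\Lambda$ by the definition of $\sA$.

Ad \eqref{second}. The unital $*$-homomorphism $(\alpha\tens\id)\circ\alpha$ preserves $\phi$, since for $x\in\sM$
\[
(\phi\tens\id\tens\id)(\alpha\tens\id)\alpha(x)=\I\tens(\phi\tens\id)\alpha(x)=\phi(x)\,\I\tens\I.
\]
Its matrix has entries $\sum_kb_{i,k}\tens b_{k,j}$. By \eqref{first}, therefore, $\Delta$ exists, is unique and is given by
\[
\Delta(b_{i,j})=\sum_kb_{i,k}\tens b_{k,j}.
\]
Both $(\Delta\tens\id)\circ\Delta$ and $(\id\tens\Delta)\circ\Delta$ send $b_{i,j}$ to $\sum_{k,l}b_{i,k}\tens b_{k,l}\tens b_{l,j}$, so $\Delta$ is coassociative.

For $x,y\in\sA$ the relations $\bb\bb^*=\I$ and $\bb^*\bb=\I$ give respectively
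\begin{align}
\Delta(x)(\I\tens y)\cdot(b_{i,j}\tens\I)&=\sum_k\Delta(xb_{i,k})(\I\tens b_{j,k}^*y),\label{right}\\
(\I\tens b_{i,j})\cdot(y\tens\I)\Delta(x)&=\sum_k(yb_{k,i}^*\tens\I)\Delta(b_{k,j}x).\label{left}
\end{align}
By \eqref{right} the closed span of $\Delta(\sA)(\I\tens\sA)$ is stable under right multiplication by each $b_{i,j}\tens\I$, and it is clearly stable under right multiplication by $\I\tens\sA$. Polynomials in the $b_{i,j}$ are dense in $\sA$, because $\overline{\bb}=\cT^{-1}\bb\,\cT$ expresses their adjoints as linear combinations of them. So this closed span is a right ideal of $\sA\tens\sA$. In the same way \eqref{left} shows that the closed span of $(\sA\tens\I)\Delta(\sA)$ is a left ideal. Both contain the unit, so both equal $\sA\tens\sA$. Thus $\GG$ is a compact quantum group and $\alpha$ is its action.

Ad \eqref{third}. The action equation for $\gamma$, evaluated on $e_j$, gives $\Delta_\SSS(c_{i,j})=\sum_kc_{i,k}\tens c_{k,j}$. This says that $\Delta_\SSS\circ\Lambda$ and $(\Lambda\tens\Lambda)\circ\Delta$ agree on the generators $b_{i,j}$.

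Ad \eqref{fourth}. By \eqref{first}--\eqref{third} the pair $(\GG,\alpha)$ has the property required in Definition \ref{DefAut}.
\end{proof}

\begin{remark}
\noindent\begin{enumerate}
\item Statement \eqref{first} is the defining property of So{\l}tan's quantum semigroup of all $\phi$-preserving maps (\cite[Section 5]{qs}). For every faithful $\phi$ this semigroup is therefore a compact quantum group, equal to $\Aut(\sM,\phi)$. In particular the auxiliary surjection from its \cst-algebra onto $\sA$ used in \cite{SS} is an isomorphism. By Proposition \ref{auto} one may also omit unitarity of $\bb$ from the presentation of $\sA$.
\item In \cite{Wang} non-degeneracy of an action is phrased in terms of the dense Hopf $*$-algebra $\Pol(\GG)$ and its counit $\epsilon$. This makes no difference to \eqref{fourth}. On the one hand, \eqref{first} and \eqref{third} assume no form of non-degeneracy. On the other hand, $\bb$ is a finite dimensional unitary representation of $\GG$, so $\alpha(\sM)\subset\sM\tens\Pol(\GG)$ and $(\id\tens\epsilon)\circ\alpha=\id$.
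\item Families indexed by a non-unital \cst-algebra are covered by applying \eqref{first} to its multiplier algebra.
\item Both assumptions on $(\sM,\phi)$ are needed in Proposition \ref{auto}, even for $\sB=\CC$. A constant map of a two point set preserves a point mass, and the doubling map of the circle preserves Lebesgue measure.
\end{enumerate}
\end{remark}

\section{Hopf images}\label{Shopf}

Hopf images are due to Banica and Bichon (\cite{BB}). The construction and the statement below are those of \cite[Theorem 4.1]{SS}. Our only change is to replace the argument by contradiction with slice maps by the fact that the tensor product of two faithful representations is faithful on the spatial tensor product. For a compact quantum group $\GG$ we write $\Delta_\GG^{(k-1)}\colon\C(\GG)\to\C(\GG)^{\tens k}$ for the iterated comultiplication, with $\Delta_\GG^{(0)}=\id$.

\begin{theorem}
Let $\GG$ be any compact quantum group and $\Lambda\colon\C(\GG)\to\sB$ a unital $*$-homomorphism. Put $\Lambda_k=\Lambda^{\tens k}\circ\Delta_\GG^{(k-1)}$ and $\sJ=\bigcap_{k\geq1}\ker\Lambda_k$, and denote by $\pi$ the quotient map onto $\sS=\C(\GG)/\sJ$.
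\begin{enumerate}
\item\label{H1} There is a unique $\Delta_\sS\colon\sS\to\sS\tens\sS$ with $\Delta_\sS\circ\pi=(\pi\tens\pi)\circ\Delta_\GG$, and $(\sS,\Delta_\sS)$ defines a compact quantum group.
\item\label{H2} $\Lambda=\theta\circ\pi$ for a unique unital $*$-homomorphism $\theta\colon\sS\to\sB$.
\item\label{H3} Let $\HH$ be a compact quantum group and let $\tau\colon\C(\GG)\to\C(\HH)$ and $\chi\colon\C(\HH)\to\sB$ be unital $*$-homomorphisms with $\Lambda=\chi\circ\tau$. If $\tau$ is surjective and intertwines the comultiplications, then $\pi=\rho\circ\tau$ for a unique $\rho\colon\C(\HH)\to\sS$, which is again a surjective $*$-homomorphism intertwining the comultiplications.
\end{enumerate}
\end{theorem}

\begin{proof}
All uniqueness claims follow from surjectivity of $\pi$ and $\tau$. By the definition of $\sJ$ we have $\Lambda_k=\theta_k\circ\pi$ for unital $*$-homomorphisms $\theta_k\colon\sS\to\sB^{\tens k}$ with trivial common kernel. Taking $\theta=\theta_1$ proves \eqref{H2}.

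Ad \eqref{H1}. Represent $\sB$ faithfully on a Hilbert space. Then $\bigoplus_k\theta_k$ is a faithful representation of $\sS$, so its tensor square $\bigoplus_{k,l}\theta_k\tens\theta_l$ is faithful on $\sS\tens\sS$. By coassociativity
\[
(\theta_k\tens\theta_l)\circ(\pi\tens\pi)\circ\Delta_\GG=(\Lambda_k\tens\Lambda_l)\circ\Delta_\GG=\Lambda_{k+l},
\]
which vanishes on $\sJ$. Hence $(\pi\tens\pi)\circ\Delta_\GG$ vanishes on $\sJ$ and induces $\Delta_\sS$. Coassociativity and the cancellation laws for $\Delta_\sS$ follow from those for $\Delta_\GG$ on applying the surjections $\pi\tens\pi\tens\pi$ and $\pi\tens\pi$.

Ad \eqref{H3}. We have $\Lambda_k=\chi^{\tens k}\circ\Delta_\HH^{(k-1)}\circ\tau$ for all $k$. Thus $\ker\tau\subset\sJ$, and $\pi=\rho\circ\tau$ for a surjective $*$-homomorphism $\rho$. Finally $(\rho\tens\rho)\circ\Delta_\HH\circ\tau=(\pi\tens\pi)\circ\Delta_\GG=\Delta_\sS\circ\rho\circ\tau$, and the surjection $\tau$ can be cancelled.
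\end{proof}

\end{document}
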